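# Exact support recovery off the grid with fixed signs: sharp sample complexity and sparsity-free noise tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poon, Keriven and Peyré proved that the Beurling LASSO recovers exactly $s$ spikes with arbitrary fixed signs from about $s^{3/2}$ random measurements, under noise of order $1/s$. We prove that $s\Theta$ measurements suffice, up to one logarithm. The parameter $\Theta$ is always $O(\sqrt s)$, and it is $O(1)$ for Fourier features. The tolerated noise rises to order $s^{-1/2}$ for $C^3$ features and to order $1$ for analytic features. We also prove that $s\Theta$ measurements can be necessary. In particular, for general features the exponent $3/2$ is sharp, and the random-sign assumption behind the known linear bound cannot be removed.

## 1. Introduction

Let $\omega_1,\dots,\omega_m$ be i.i.d., and let $\varphi_\omega:\mathcal X\to\mathbb C$ be continuous features. Put
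$$\Phi\mu=m^{-1/2}\Big(\int\varphi_{\omega_k}\,d\mu\Big)_{k\le m},\qquad \Phi^*p=m^{-1/2}\sum_k p_k\overline{\varphi_{\omega_k}},\qquad K(x,x')=\mathbb E\,\overline{\varphi_\omega(x)}\varphi_\omega(x').$$
We observe $y=\Phi\mu_0+w$, where $\mu_0=\sum_{j=1}^sa_j\delta_{x_j}$ and $a_{\min}=\min_j|a_j|>0$. The BLASSO is the problem
$$\min_\mu\ \tfrac12\|\Phi\mu-y\|_2^2+\lambda|\mu|(\mathcal X)$$
over complex measures. *Exact support recovery* means that the solution has exactly $s$ spikes, one near each $x_j$.

### Best previous results

- Poon, Keriven and Peyré [1] prove exact support recovery for spikes separated in the Fisher metric. Up to logarithms, they need $m\gtrsim s$ for i.i.d. uniform phases, extending Tang et al. [3], and $m\gtrsim s^{3/2}$ for fixed phases. For amplitudes of modulus one they need $\|w\|_2\lesssim\lambda\lesssim1/s$. They suggest that the random-sign assumption is a proof artefact.
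- The same authors [2] reach $m\gtrsim s\log^2$ with fixed signs by a golfing scheme, and De Castro, Gribonval and Jouvin [4] extend this to more kernels. These results localize the mass of the solution but do not control its number of spikes.
- Without subsampling, exact support recovery is known for sufficiently small noise [5, 6]. Li and Tang [7] make it quantitative for fully sampled one-dimensional Fourier data with Gaussian noise and restricted dynamic range.

To my knowledge, [1] is still the best result on exact support recovery off the grid from random measurements.

### What is new

The table takes $|a_j|=1$ and omits constants that depend on the dimension and on the feature bounds.

| Result | Signs | Measurements | Exactly $s$ spikes for |
|---|---|---|---|
| [1] | random | $s\log^2$ | noise $1/s$ |
| [1] | fixed | $s^{3/2}\log$ | noise $1/s$ |
| [2], [4] | fixed | $s\log^2$ | not proved |
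| Theorem 1, $C^3$ features | fixed | $s\Theta\log$, with $\Theta\lesssim\sqrt s$ | noise $1/\sqrt s$ |
| Theorem 1, analytic features | fixed | $s\Theta\log$ | noise $1$ |
| Corollary 2, Fourier features | fixed | $s\log$ | noise $1$ |

Theorem 3 shows that $s\Theta$ is optimal over the whole range of $\Theta$.

The gains concern the dependence on $s$. The constants in Theorem 1 are polynomial in the dimension and the feature bounds, with exponents I have not optimized. The random-sign sample bound of [1] is not superseded when $\Theta\gg\log s$. I claim no improvement for the Laplace example of [1], whose feature bounds grow with the domain.

**Method and credit.** Lemma 5 extends the moment count of Candès, Romberg and Tao [8] from paths on a grid to trees off the grid. We use it to build a Banach algebra in which the sampling error acts as a small operator for an $\ell^\infty$-type norm, and we solve the nonlinear optimality equations in that algebra. The last step is a primal-dual witness argument as in [5, 7, 9]. The lower bound exploits the bias of inverse sampled Gram matrices, a phenomenon studied for sketching in [10].

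## 2. Hypotheses and statements

Let $\mathcal X$ be a compact metric space that has, for each $\delta\le1$, a $\delta$-net of size at most $(R/\delta)^d$, where $R\ge2$. Write $u_j=a_j/|a_j|$.

Let $\mathbb B\subset\mathbb R^d$ be the closed centred ball of radius $r\le1$. Each spike has a chart, meaning a continuous injection $\chi_j:\mathbb B\to\mathcal X$ with $\chi_j(0)=x_j$. The images $\mathcal N_j$ are disjoint, and $\mathcal N$ is their union. Derivatives on $\mathcal N_j$ are taken in the chart. In the setting of [1], take $\chi_j(h)=x_j+\mathbf H_{x_j}^{-1/2}h$, where $\mathbf H$ is the Fisher metric.

Fix $q\in\{2,3,\dots,\infty\}$ and $Q\ge\max(d+2,1/r)$.

**(A1) Smoothness.** Every $\varphi_\omega$ is bounded by $Q$ and $Q$-Lipschitz on $\mathcal X$. On $\mathcal N$ it is $C^{q+1}$, and $|\partial^\alpha\varphi_\omega|\le|\alpha|!\,Q^{|\alpha|+1}$ for $|\alpha|\le q+1$.

Let $\Psi$ be the set of normalized features
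$$\psi_{x,\alpha}(\omega)=\frac{\partial^\alpha\varphi_\omega(x)}{|\alpha|!\,Q^{|\alpha|+1}},$$
where either $\alpha=0$ and $x\in\mathcal X$, or $|\alpha|\le q$ and $x\in\mathcal N$. They are bounded by $1$. Write $\psi_{j,\beta}=\psi_{x_j,\beta}$.

**(A2) Summable kernel.** For all $\psi\in\Psi$ and $|\beta|\le q$, we have $\sum_j|\mathbb E\,\bar\psi\,\psi_{j,\beta}|\le Q$.

Let $v_j(\omega)=u_j\big(\varphi_\omega(x_j),\,\mathrm i\varphi_\omega(x_j),\,\nabla\varphi_\omega(x_j)\big)\in\mathbb C^{d+2}$, and stack these blocks into a vector $v$. Let $\mathbf e$ be the vector whose $s$ blocks all equal $e_1=(1,0,\dots,0)$. Define
$$\Upsilon=\operatorname{Re}\mathbb E\,\bar vv^{\mathsf T},\qquad z^0=\Upsilon^{-1}\mathbf e,\qquad \eta^0(x)=\mathbb E\big[\overline{\varphi_\omega(x)}\,v^{\mathsf T}z^0\big].$$
The function $\eta^0$ is the precertificate for $m=\infty$. It satisfies $\eta^0(x_j)=u_j$ and $\nabla|\eta^0|^2(x_j)=0$.

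**(A3) Nondegenerate limit.** The matrix $\Upsilon$ is invertible, with $\|\Upsilon^{-1}\|_{\infty\to\infty}\le Q$. Moreover $|\eta^0|\le1-1/Q$ off $\mathcal N$, and $\nabla^2|\eta^0|^2\preceq-I/Q$ on $\mathcal N$.

Conditions (A2) and (A3) depend on the features only through $K$. For $q=2$, (A1) is the bounded-feature case of [1], and (A2) follows from the separation bounds of [1] extended to the one further derivative $\nabla_1^2\nabla_2^2K$. Lemma 8 derives (A3), for all signs, from admissibility conditions of the type used in [1].

The new parameter is
$$\Theta=\max\Big(1,\ \sup_{F,\beta}\sum_{j=1}^s\big|\mathbb E[F\psi_{j,\beta}]\big|\Big),$$
where $F$ ranges over finite, possibly empty, products of elements of $\Psi$ and their conjugates. For suitable unimodular $c_j$, the sum equals $\mathbb E[F\sum_jc_j\psi_{j,\beta}]$. So Cauchy–Schwarz and (A2) give
$$\Theta\le\sqrt{Qs}.$$

The noise is $w=w'+m^{-1/2}\xi$, with $w'$ arbitrary. The entries $\xi_k$ are i.i.d., centred and independent of the $\omega_k$, and $\mathbb E|\xi_k|^n\le n!\,\sigma^n$ for all $n\geq 1$. If $q<\infty$, we take $\sigma=0$.

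**Theorem 1.** There is an absolute constant $C$ with the following property. Assume (A1)–(A3), let $0<\rho\le1/2$ and $L=\log(mR/\rho)$, and suppose that
$$m\ge Q^C s\,\Theta L.$$
Then, with probability at least $1-\rho$, simultaneously for all $\lambda>0$ and $w'$ with
$$Q^C\big(\|w'\|_2+\sigma\sqrt{L/m}\big)\le\lambda\le Q^{-C}s^{-1/q}a_{\min},$$
the BLASSO has a unique solution. It has exactly $s$ spikes, equals $\sum_j\hat a_j\delta_{\chi_j(h_j)}$, and satisfies
$$\max_j\big(|\hat a_j-a_j|+|a_j|\,|h_j|\big)\le Q^C\lambda.$$
Its parameters are $C^1$ functions of $(\lambda,w')$.

We treat the phases as unknowns. This is unavoidable for complex data, since noise proportional to $\mathrm ia_1\Phi\delta_{x_1}$ simply changes the phase of $a_1$.

We apply the theorem to the three Fourier models of [1], written in coordinates where the Fisher metric is Euclidean.

- **(F) Fejér sampling.** For an integer $N\ge2$, let $\ell=2\pi\sqrt{(N^2-1)/3}$ and
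$$\kappa(t)=\Big(\frac{\sin(\pi Nt/\ell)}{N\sin(\pi t/\ell)}\Big)^4.$$
Take $\mathcal X=(\mathbb R/\ell\mathbb Z)^d$ and $\varphi_\omega(x)=e^{\mathrm i\omega\cdot x}$. The coordinates of $\omega$ are independent with characteristic function $\kappa$, so they lie in $[-4,4]$.
- **(M) Sketched Gaussian mixtures.** Take $\omega\sim N(0,(1+2/d)I)$ and $\varphi_\omega(x)=(1+2/d)^{d/4}e^{-|\omega|^2/(2d+4)}e^{\mathrm i\omega\cdot x}$.
- **(G) Gaussian frequencies.** Take $\omega\sim N(0,I)$ and $\varphi_\omega(x)=e^{\mathrm i\omega\cdot x}$.

In (M) and (G), the set $\mathcal X\subset\mathbb R^d$ is compact and contains the unit balls around the spikes.

**Corollary 2.** There are constants $\Delta_d$ and $C_d$, depending only on $d$, such that the following holds in models (F) and (M). Suppose that the spikes are $\Delta_d$-separated, with any fixed nonzero amplitudes, and that
$$m\ge C_d\,s\log(R/\rho).$$
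Then, with probability at least $1-\rho$, the conclusion of Theorem 1 holds with error bound $C_d\lambda$ whenever
$$C_d\big(\|w'\|_2+\sigma\sqrt{L/m}\big)\le\lambda\le a_{\min}/C_d.$$
In model (G), the same holds with $C_d\log^C(m/\rho)$ in place of $C_d$.

Both thresholds have the optimal order.

- Use the Dirac comb of [8] in (F): $d=1$, $s\mid N$, $x_j=j\ell/s$ and $a_j=1$. Then $\Phi\mu_0=0$ with probability $(1-1/s)^m$. So $m\ge(s-1)\log(1/\rho)$ is necessary, which matches the corollary for $\rho\le1/R$.
- The noise $w'=-a_j\Phi\delta_{x_j}$ has norm $|a_j|$ in (F), and it erases a spike.

The corollary gives the per-spike rate $\sigma\sqrt{\log/m}$ of [7] from compressed data, with no restriction on dynamic range.

In (M), the sketch of $n$ data points is an average of $n$ independent vectors of norm at most $\sqrt e$, given the frequencies. The bounded-differences inequality gives $\|w\|_2=O(\sqrt{\log(1/\rho)/n})$ with probability $1-\rho$. Hence $n\gtrsim_d\log(1/\rho)/a_{\min}^2$ points identify the number of components. The bound stated in [1] is $n\gtrsim_d s^2/a_{\min}^2$.

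**Theorem 3.** There are absolute constants $Q,C,\Delta_0$ with the following property. Let $s\ge2$, $1\le\theta\le\sqrt s$ and $\Delta\ge\Delta_0$. There are features on a circle, and a measure $\mu_0=\sum_{j=1}^s\delta_{x_j}$ with $\Delta$-separated spikes, such that:

1. The kernel is exactly the Fejér kernel. Conditions (A1)–(A3) hold with $q=\infty$, and we have $R\le Cs\Delta$ and $\Theta\le2\theta$.
2. Let $w=0$ and $Cs\log s\le m\le s\theta/5$. With probability at least $1-13s/m$, there is no sequence $\lambda_n\to0$ along which the BLASSO has $s$-spike solutions whose amplitudes and positions converge to those of $\mu_0$.

With $\theta=\sqrt s$ and $\Delta$ a large multiple of $s^{1/4}$, this model satisfies the hypotheses of [1], with feature bounds independent of $s$. So the exponent $3/2$ in [1] cannot be lowered. Comparison with Corollary 2 shows that the kernel, and hence the Fisher metric, does not determine the sample complexity.

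## 3. Reduction to finite dimension

### Constants

In Sections 3–5, $a\lesssim b$ means $a\le Q^cb$ for an absolute constant $c$. Put $\varepsilon=Q^{-C_0}$, where $C_0$ is a large absolute constant. The exponents $c$ never depend on $C_0$ or $q$. So a quantity that is $\lesssim\varepsilon$ can be made smaller than any fixed power of $1/Q$. We write $\hat{\mathbb E}$ for the average over the $m$ samples.

If $q<\infty$, put $T=s$. If $q=\infty$, put $T=m/\rho$ and replace $q$ by an integer $q\ge\max(2,\log_2T)$. This preserves (A1)–(A3) and does not increase $\Theta$. With another large absolute constant $C_1$, set
$$\delta=\varepsilon\rho/m^2,\qquad n_0=\lceil C_1d\log(R/\delta)\rceil,\qquad S=\frac{\varepsilon^2m}{1500\,n_0}.$$
If $C$ is large in terms of $C_0$ and $C_1$, the hypotheses of Theorem 1 give $s\Theta\le S\le m$, $\|w'\|_2\le\varepsilon\lambda$, and
$$t:=\lambda/a_{\min}\le\varepsilon T^{-1/q},\qquad t':=\sigma/(\lambda\sqrt S)\le1.\tag{1}$$
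Call $\lambda$ *admissible* if (1) holds. By Markov's inequality, with probability at least $1-\rho/4$,
$$\hat{\mathbb E}|\xi|^2\le8\sigma^2/\rho.\tag{2}$$
This implies $\|m^{-1/2}\xi/\lambda\|_2\le\sqrt{8T}$ for every admissible $\lambda$.

### Candidate solutions

Let $t_j=\lambda/|a_j|\le t$. Consider $z=(z_j)_{j\le s}$ with $z_j=(z_{j1},z_{j2},z_j')\in\mathbb R\times\mathbb R\times\mathbb R^d$ and $\|z\|_\infty\le4Q$. Set
$$\mu_z=\sum_ja_je^{-t_j(z_{j1}+\mathrm iz_{j2})}\delta_{\chi_j(-t_jz_j')},\qquad p(z)=\frac{y-w'-\Phi\mu_z}{\lambda}.$$
With $f_j(\omega,\zeta)=u_je^{\zeta_1+\mathrm i\zeta_2}\varphi_\omega(\chi_j(\zeta'))$, we have
$$\sqrt m\,p(z)_k=\frac{\xi_k}\lambda+\sum_j\frac{f_j(\omega_k,0)-f_j(\omega_k,-t_jz_j)}{t_j}.$$

Let $p^\circ$ be obtained from $p$ by replacing each $f_j$ by its Taylor polynomial of degree $q$ at $0$. For $\gamma=(\gamma_1,\gamma_2,\beta)\in\mathbb N^{d+2}$, write $\psi_{j,\gamma}=\psi_{j,\beta}$ and
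$$c_\gamma=\frac{\mathrm i^{\gamma_2}|\beta|!\,Q^{|\beta|+1}}{\gamma!},\qquad P_\gamma(z)=\big(u_jc_\gamma(-t_j)^{|\gamma|-1}z_j^\gamma\big)_{j\le s},\qquad A_\gamma=m^{-1/2}\big(\psi_{j,\gamma}(\omega_k)\big)_{k,j}.$$
Then
$$p^\circ(z)=m^{-1/2}\xi/\lambda+\sum_\gamma A_\gamma P_\gamma(z).$$
All sums over $\gamma$ run over $1\le|\gamma|\le q$. The terms with $|\gamma|=1$ add up to $\Gamma z$, where $\Gamma$ has rows $m^{-1/2}v(\omega_k)^{\mathsf T}$.

We regard $z$ as $d+2$ vectors in the algebra $\ell^\infty_s$, with entrywise product $\odot$. Let $\partial_aP_\gamma$ be the entrywise derivative in the $a$-th of these vectors. The multinomial theorem gives $\sum_{|\gamma|=n}|c_\gamma|\le Q^{2n+1}$. Therefore
$$\sum_{|\gamma|=n}\|\partial P_\gamma(z)\|\le4Q^4n^2(4Q^3\varepsilon)^{n-1},\tag{3}$$
where $\partial$ is any derivative of order $0$, $1$ or $2$. The same bound holds for arguments of norm at most $4Q$ in any commutative Banach algebra containing $\ell_s^\infty$ isometrically.

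**Lemma 4.** With probability at least $1-\rho/2$, inequality (2) holds and, for all admissible $\lambda$ and all $\|z\|_\infty\le4Q$,
$$\operatorname{Re}\Gamma^*\Gamma\succeq I/(2Q),\qquad\|\Gamma\|\lesssim1,\qquad\|Dp(z)-\Gamma\|\lesssim\varepsilon,$$
$$\|p-p^\circ\|_2\lesssim\varepsilon,\qquad\|(Dp)^*p-(Dp^\circ)^*p^\circ\|_2\lesssim\varepsilon.$$

*Proof.* We use the matrix Chernoff inequalities [11]. Let $Y$ be a sum of independent positive semidefinite $n\times n$ matrices of norm at most $b$. Then
$$\mathbb P\big(\lambda_{\min}(Y)\le\tfrac12\lambda_{\min}(\mathbb EY)\big)\le ne^{-\lambda_{\min}(\mathbb EY)/(8b)},$$
and $\mathbb P(\|Y\|\ge x)\le n2^{-x/b}$ for $x\ge6\|\mathbb EY\|$.

By (A3) and symmetry, $\Upsilon\succeq I/Q$. By (A1), $|v|^2\le sQ^5$. So the first assertion fails with probability at most
$$s(d+2)e^{-m/(8sQ^6)}.\tag{4}$$
By (A2), $\|\mathbb EA_\gamma^*A_\gamma\|\le Q$. So the bound $\|A_\gamma\|^2\le6Q\,2^{|\beta|}$ fails with probability at most $s2^{-6Qm/s}$. The matrix $A_\gamma$ depends only on $\beta$, and $\|A_\gamma\|^2\le s$ always. Hence only the at most $(2s)^d$ indices with $2^{|\beta|}\le s$ need a union bound. Since $m/s\ge1500n_0/\varepsilon^2$, all these failure probabilities total at most $\rho/4$.

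On the remaining event, (2) and (3) give
$$\|\Gamma\|\lesssim1,\qquad \|Dp^\circ-\Gamma\|\lesssim\varepsilon,\qquad \|p^\circ\|_2\lesssim\sqrt T.$$
By (A1), the Taylor remainder of $f_j/t_j$ at $-t_jz_j$ is at most $8Q^4(4Q^3t)^q$. The remainder of each first derivative of $f_j$ is at most $2(q+1)Q^2(4Q^3t)^q$. By (1), both are $\lesssim\varepsilon/T$. Since $s\le T$,
$$\|p-p^\circ\|_2\lesssim s\varepsilon/T\le\varepsilon,\qquad\|Dp-Dp^\circ\|\lesssim\sqrt s\,\varepsilon/T\le\varepsilon/\sqrt T.$$
The last assertion follows by writing the difference as $(Dp-Dp^\circ)^*p^\circ+(Dp)^*(p-p^\circ)$. ∎

## 4. An algebra in which the sampling error is small

Fix an admissible $\lambda$. For a list $\boldsymbol\psi=(\psi_1,\dots,\psi_s)\in\Psi^s$, define
$$M^{\boldsymbol\psi,\gamma}_{ij}=\mathbb E\,\bar\psi_i\psi_{j,\gamma},\qquad H^{\boldsymbol\psi,\gamma}_{ij}=(\hat{\mathbb E}-\mathbb E)\,\bar\psi_i\psi_{j,\gamma},\qquad\nu^{\boldsymbol\psi}_i=\hat{\mathbb E}\,\bar\psi_i\xi/\lambda.$$
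By (A2), $\|M^{\boldsymbol\psi,\gamma}\|_{\infty\to\infty}\le Q$. The matrices $H$ need not be small in this norm. We show that they act as small operators on the vectors we need.

Define *monomials*, which are random vectors in $\mathbb C^s$, and their *orders* recursively:

- A deterministic vector of sup norm at most $1$ has order $0$. Each $\nu^{\boldsymbol\psi}$ has order $1$.
- If $X$ and $X'$ have orders $n$ and $n'$, then $X\odot X'$ has order $n+n'$.
- If $X$ has order $n$, so do $\bar X$ and $MX$, for every deterministic $M$ with $\|M\|_{\infty\to\infty}\le1$.
- If $X$ has order $n$, then $H^{\boldsymbol\psi,\gamma}X$ has order $n+1$.

**Lemma 5.** If $X$ is a monomial of order $n\ge1$ and $nS\le m$, then $|\mathbb EX_i|\le(16nS/m)^{n/2}$ for every $i$.

*Proof.* Unrolling the recursion writes $X_i$ as a sum over labellings of a rooted tree: an entrywise product merges two roots, and a matrix adds a new root. The root has label $i$, and the other labels range over $\{1,\dots,s\}$. Each summand is a product of:

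- deterministic vertex weights of modulus at most $1$;
- for each edge with parent label $a$ and child label $j$, an entry $M_{aj}$, $H_{aj}$ or $\overline{H_{aj}}$;
- noise factors $\nu_a$ or $\bar\nu_a$ attached to vertices.

There are $n$ random factors, each of the form $(\hat{\mathbb E}-\mathbb E)Y_e$. Expand the empirical averages, and group the terms by the partition $\pi$ that records which factors use the same sample. This gives
$$\Big|\mathbb E\prod_e(\hat{\mathbb E}-\mathbb E)Y_e\Big|\le\sum_\pi m^{|\pi|-n}\prod_{B\in\pi}|I_B|,\qquad I_B=\mathbb E\prod_{e\in B}(Y_e-\mathbb EY_e).$$
Only partitions without singletons contribute. Fix one, and order the vertices so that parents precede children. Consider a block $B$ of size $b$.

*Case 1: $B$ contains no noise factor.* Let $e^*$ be the edge of $B$ whose child comes last. Call that child $v_B$ and its label $j$. No other edge of $B$ touches $v_B$, and $I_B$ depends only on the labels of vertices up to $v_B$. With $W=\prod_{e\in B\setminus\{e^*\}}(Y_e-\mathbb EY_e)$, we have
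$$I_B=\mathbb E[(W-\mathbb EW)Y_{e^*}].$$
The variable $W-\mathbb EW$ does not depend on $j$. It is a linear combination of products of elements of $\Psi\cup\bar\Psi$, with coefficients of total modulus at most $2^b$. The definition of $\Theta$ gives $\sum_j|I_B|\le2^b\Theta$, uniformly in the other labels.

*Case 2: $B$ contains $c\ge1$ noise factors.* If $c=1$, then $I_B=0$. If $c\ge2$, then (1) gives $|I_B|\le2^bc!\,(\sigma/\lambda)^c\le2^bb!\,S^{c-1}$.

Now sum over the labels, from the last vertex to the first. The child of a deterministic edge costs at most $1$. A vertex $v_B$ from Case 1 costs at most $2^b\Theta$ and uses up the factor $|I_B|$. Every other child of a random edge costs $s$.

Thus a block costs at most $2^b\Theta s^{b-1}$ in Case 1, and at most $2^bb!\,S^{c-1}s^{b-c}$ in Case 2. Since $b\ge2$ and $S\ge s\Theta$, both are at most $2^bb!\,S^{b-1}$. Hence
$$|\mathbb EX_i|\le2^n\sum_{k\le n/2}(S/m)^{n-k}\sum_{|\pi|=k}\prod_{B\in\pi}|B|!.$$
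The inner sum counts partitions into $k$ linearly ordered blocks. It equals $\binom{n-1}{k-1}n!/k!$, which is at most $\binom{n-1}{k-1}n^{n-k}$. Since $nS/m\le1$, the total is at most $4^n(nS/m)^{n/2}$. ∎

Let $\mathcal A_n$ be the space of sums $\sum_lc_lX_l$, where the $X_l$ are monomials of order $n$ and the $c_l$ are deterministic and absolutely summable. Let $\|\cdot\|_{(n)}$ be the infimum of $\sum|c_l|$ over such representations.

At each outcome, all monomials of order $n$ are bounded by $\max(2s,\hat{\mathbb E}|\xi|/\lambda)^n$. So these sums converge pointwise, and evaluation at an outcome is continuous. Hence $\mathcal A_n$ is a Banach space, being the quotient of an $\ell^1$ space by a closed subspace.

Let $\mathcal A$ be the space of formal power series
$$Y=\sum_{n\ge0}\tau^nY^{(n)},\qquad Y^{(n)}\in\mathcal A_n,\qquad\|Y\|_{\mathcal A}=\sum_n\varepsilon^n\|Y^{(n)}\|_{(n)}<\infty.$$
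It is a commutative Banach algebra under $\odot$, and it contains $\mathcal A_0=\ell_s^\infty$. Conjugation of the coefficients is an isometry. By construction,
$$\|MY\|_{\mathcal A}\le\|M\|_{\infty\to\infty}\|Y\|_{\mathcal A},\qquad\|\tau HY\|_{\mathcal A}\le\varepsilon\|Y\|_{\mathcal A},\qquad\|\tau\nu\|_{\mathcal A}\le\varepsilon.\tag{5}$$
The series need not converge at $\tau=1$, so we use the truncation $[Y](\tau)=\sum_{n\le n_0}\tau^nY^{(n)}$.

**Lemma 6.** For each fixed $Y\in\mathcal A$, with probability at least $1-sn_0e^{-n_0}$,
$$\sup_{\tau\in\mathbb C,\ |\tau|\le2}\|[Y](\tau)\|_\infty\le\|Y\|_{\mathcal A}.$$

*Proof.* For $1\le n\le n_0$, choose an even $k$ with $n_0\le kn\le3n_0$. If $X$ is a monomial of order $n$, then $(|X_i|^k)_i$ is a monomial of order $kn$. Lemma 5 and Minkowski's inequality give
$$\|Y_i^{(n)}\|_{L^k}\le(48n_0S/m)^{n/2}\|Y^{(n)}\|_{(n)}\le\Big(\frac{\varepsilon}{2e}\Big)^n\|Y^{(n)}\|_{(n)}.$$
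By Markov's inequality, $|Y_i^{(n)}|\le(\varepsilon/2)^n\|Y^{(n)}\|_{(n)}$ except with probability $e^{-kn}\le e^{-n_0}$. Take a union bound over $i$ and $n$, and sum over $n$. ∎

## 5. Proof of Theorem 1

For real $\tau$ and $z$, define
$$U_{\boldsymbol\psi}(\tau,z)=\sum_\gamma\big(M^{\boldsymbol\psi,\gamma}+\tau H^{\boldsymbol\psi,\gamma}\big)P_\gamma(z)+\tau\nu^{\boldsymbol\psi},$$
$$G_a(\tau,z)=\operatorname{Re}\sum_\gamma\overline{\partial_aP_\gamma(z)}\odot U_{(\psi_{i,\gamma})_i}(\tau,z)-\mathbf 1_{a=1}\,(e^{-t_jz_{j1}})_j,\qquad 1\le a\le d+2.$$
Apart from the exponential, these are polynomials in $(\tau,z)$. We extend them holomorphically to complex arguments. At $\tau=1$ and real $z$,
$$G(1,z)=\operatorname{Re}\big((Dp^\circ)^*p^\circ\big)-(e^{-t_jz_{j1}}e_1)_j.$$
If every entry of $\boldsymbol\psi$ is $\psi_{x,\alpha}$, write $U_{x,\alpha}$ for $|\alpha|!\,Q^{|\alpha|+1}U_{\boldsymbol\psi}$. Every entry of $U_{x,\alpha}(1,z)$ then equals $\partial^\alpha(\Phi^*p^\circ(z))(x)$.

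Let
$$\|f\|_*=\max\Big(\sup_{\mathcal X}|f|,\ \max_{|\alpha|\le2}\sup_{\mathcal N}|\partial^\alpha f|\Big).$$
By (A1), $\|\Phi^*p\|_*\lesssim\|p\|_2$. By (A2) and $\|z^0\|_\infty\le Q$, we have $\|\eta^0\|_*\lesssim1$.

**Proposition 7.** Outside an event of probability $\rho/2$, if (2) holds, then for every admissible $\lambda$ there is a real $\tilde z$ with
$$\|\tilde z-z^0\|_\infty\lesssim\varepsilon,\qquad\|G(1,\tilde z)\|_2\lesssim\varepsilon,\qquad\|\Phi^*p^\circ(\tilde z)-\eta^0\|_*\lesssim\varepsilon.$$

*Proof.* **Step 1: a formal solution.** Fix $\lambda$. Consider $Z\in\mathcal A^{d+2}$ with real coefficients and components of norm at most $2Q$, and write
$$G(\tau,Z)=\Upsilon Z-\mathbf e+\mathcal E(Z).$$
Every term of $\mathcal E$ contains a factor $t_j$, $\tau H$ or $\tau\nu$. By (3) and (5), both the norm and the Lipschitz constant of $\mathcal E$ on this ball are $\lesssim\varepsilon$.

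By (A3), the map $Z\mapsto z^0-\Upsilon^{-1}\mathcal E(Z)$ is therefore a contraction of the ball into itself. Its fixed point satisfies
$$G(\tau,Z)=0,\qquad\|Z-z^0\|_{\mathcal A}\lesssim\varepsilon.$$
Using (3) and (5) again, for $|\alpha|\le2$,
$$\|U_{x,\alpha}(\tau,Z)-\partial^\alpha\eta^0(x)\mathbf 1\|_{\mathcal A}\lesssim\varepsilon.$$

**Step 2: a union bound.** Choose at most $(2/\delta)^2$ admissible values of $\lambda$ whose pairs $(t,t')$ approximate every admissible pair to within $\delta$ in each coordinate. Take a $\delta$-net of $\mathcal X$ for $\alpha=0$, and a $\delta$-net of $\mathbb B$ in each chart for $|\alpha|\le2$. This gives at most $(R/\delta)^d+sQ^2(3/\delta)^d$ pairs $(x,\alpha)$.

For each chosen $\lambda$, apply Lemma 6 to the components of $Z-z^0$ and to $U_{x,\alpha}(\tau,Z)-\partial^\alpha\eta^0(x)\mathbf 1$ for these pairs. The numbers $s$, $Q$ and $1/\rho$ are at most $1/\delta$. So for large $C_1$, the total failure probability is at most $\rho/2$, and $2^{-n_0}\le\delta$.

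**Step 3: evaluation at $\tau=1$.** Fix an outcome in the good event at which (2) holds, and a chosen $\lambda$. Then $\|[Z](\tau)-z^0\|_\infty\lesssim\varepsilon$ for $|\tau|\le2$. Set $\tilde z=[Z](1)$, which is real. Consider the entire functions
$$\tau\mapsto G(\tau,[Z](\tau)),\qquad\tau\mapsto U_{x,\alpha}(\tau,[Z](\tau))-[U_{x,\alpha}(\cdot,Z)](\tau).$$

Both vanish to order greater than $n_0$ at $0$. Indeed, evaluation at the outcome followed by reduction modulo $\tau^{n_0+1}$ is a continuous algebra homomorphism on $\mathcal A$. It commutes with the matrices $M$ and $\tau H$, and it does not distinguish $Z$ from $[Z]$.

Both functions are $\lesssim T$ in sup norm on $|\tau|\le2$. This follows from (3), Step 2, and the trivial bounds $\|H\|_{\infty\to\infty}\le2s$ and $\|\nu\|_\infty\le\sqrt{8T}$. By the Schwarz lemma, their values at $\tau=1$ are
$$\lesssim T2^{-n_0}\le T\delta\le\varepsilon/m.$$
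Hence $\|G(1,\tilde z)\|_\infty\lesssim\varepsilon/m$, and $|\partial^\alpha(\Phi^*p^\circ(\tilde z)-\eta^0)(x)|\lesssim\varepsilon$ on the nets.

**Step 4: leaving the nets.** We have $\|p^\circ(\tilde z)\|_2\lesssim T$. By (A1), the functions $\Phi^*p^\circ(\tilde z)$ and $\eta^0$, and their chart derivatives of order at most $2$, have Lipschitz constants $\lesssim T$.

For fixed $\tilde z$, the entries of $G(1,\tilde z)$ and the vector $p^\circ(\tilde z)\in\ell^2$ are Lipschitz in $(t,t')$, with constants $\lesssim T$. This follows from their formulas and (2).

So passing to an arbitrary $x$ and an arbitrary admissible $\lambda$ adds errors $\lesssim T\delta\le\varepsilon/m$. Finally, $\|G\|_2\le\sqrt{sQ}\,\|G\|_\infty\lesssim\varepsilon$. ∎

We now work on the events of Lemma 4 and Proposition 7. They hold together with probability at least $1-\rho$, and they do not depend on $(\lambda,w')$.

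**An exact critical point.** The BLASSO objective at $\mu_z$, divided by $\lambda^2$, is
$$J(z)=\tfrac12\|p(z)+w'/\lambda\|_2^2+\sum_je^{-t_jz_{j1}}/t_j.$$
Lemma 4, Proposition 7 and $\|w'\|_2\le\varepsilon\lambda$ give $\|\nabla J(\tilde z)\|_2\lesssim\varepsilon$.

Let $\eta_z=\Phi^*(y-\Phi\mu_z)/\lambda$. On the ball $\|z-\tilde z\|_2\le1$, the same results give
$$\|\eta_z-\eta^0\|_*\lesssim\varepsilon+\|z-\tilde z\|_2.\tag{6}$$
In particular, $\|\eta_z\|_*\lesssim1$ there.

The Hessian of $J$ is $\operatorname{Re}((Dp)^*Dp)$ plus a block diagonal matrix whose $j$-th block is
$$t_j\Big(e^{-t_jz_{j1}}e_1e_1^{\mathsf T}-\operatorname{Re}\,m^{-1/2}\sum_k\overline{\nabla^2f_j(\omega_k,-t_jz_j)}\,\big(p(z)+w'/\lambda\big)_k\Big).$$
The entries of the normalized sum are bounded multiples of derivatives of $\eta_z$ of order at most $2$ at $\chi_j(-t_jz_j')$. So each block has norm $\lesssim\varepsilon$. By Lemma 4, $\nabla^2J\succeq I/(4Q)$ on the ball.

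The minimizer $z$ of $J$ over the ball therefore satisfies $\|z-\tilde z\|_2\le8Q\|\nabla J(\tilde z)\|_2\lesssim\varepsilon$. It is interior, so $\nabla J(z)=0$.

**The certificate.** Write $\mu_z=\sum_j\hat a_j\delta_{\hat x_j}$, $\hat u_j=\hat a_j/|\hat a_j|$ and $\eta=\eta_z$. The equation $\nabla_{z_j}J=0$ says
$$\eta(\hat x_j)=\hat u_j,\qquad\operatorname{Re}\big(\overline{\hat u_j}\,\nabla\eta(\hat x_j)\big)=0.$$
So $|\eta|^2$ has a critical point with value $1$ at $\hat x_j$.

By (6), $\|\eta-\eta^0\|_*\lesssim\varepsilon$. By (A3), $|\eta|<1$ off $\mathcal N$, and $|\eta|^2$ is strictly concave in each chart. Hence $|\eta|<1$ everywhere except at the points $\hat x_j$.

These are the optimality conditions of the BLASSO, so $\mu_z$ is a solution. By strict convexity of the data term, all solutions have the same image under $\Phi$, and hence the same $\eta$. They are therefore supported on $\{\hat x_j\}$. The map $Dp(z)$ is injective on real vectors. Restricting it to the amplitude coordinates shows that the $\Phi\delta_{\hat x_j}$ are linearly independent over $\mathbb C$. So the solution is unique.

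The error bound follows from $\|z\|_\infty\le4Q$ and $|a_j|t_j=\lambda$. Since $\nabla^2J(z)\succ0$, the implicit function theorem gives a local $C^1$ branch of critical points in $(\lambda,w')$. The certificate inequalities hold with a margin, so they persist along this branch, which therefore consists of the unique solutions. ∎

## 6. Fourier features: proof of Corollary 2

The next lemma is the diagonal dominance argument of [12, 1], adapted to unknown phases.

**Lemma 8.** Let $K$ be real with $K(x,x)=1$. Let $0<b_0\le1\le B_0$ and $\vartheta>0$. Assign to each $x$ an index $j(x)$, equal to $j$ on $\mathcal N_j$. Suppose that:

1. $\nabla^2[K(\cdot,x_j)^2]\preceq-b_0I$ on $\mathcal N_j$, and $|K(x,x_{j(x)})|\le1-b_0$ off $\mathcal N$.
2. $\|\nabla_1\nabla_2K(x_j,x_j)-I\|\le\vartheta$.
3. For $l\le1$ and $k\le2$, with $k=0$ off $\mathcal N$,
$$\|\nabla_1^k\nabla_2^lK(x,x_{j(x)})\|\le B_0,\qquad\sum_{i\ne j(x)}\|\nabla_1^k\nabla_2^lK(x,x_i)\|\le\vartheta.$$

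If $\vartheta\le cb_0/B_0^2$ for a small absolute constant $c$, then (A3) holds for all signs and every $Q\ge2(d+2)/b_0$.

*Proof.* Since $K$ is real, symmetric and constant on the diagonal, $\nabla_1K(x_j,x_j)=0$. So the diagonal blocks of $\Upsilon$ are $\operatorname{diag}(1,1,\nabla_1\nabla_2K(x_j,x_j))$, and $\Upsilon-I$ is $O(\vartheta)$ as an operator for the norm $\max_j|z_j|_2$.

A Neumann series gives $\|\Upsilon^{-1}\|_{\infty\to\infty}\le2\sqrt{d+2}$ and $|z_j^0-e_1|_2=O(\vartheta)$. Consequently $\eta^0(x)-u_{j(x)}K(x,x_{j(x)})$ is $O(B_0\vartheta)$, and so are its first two derivatives on $\mathcal N$. Passing from $K$ to $\eta^0$ therefore changes the two inequalities in hypothesis 1 by $O(B_0^2\vartheta)\le b_0/2$. ∎

**Checking (A3).** In all three models, $K(x,x')=\prod_l\kappa(x_l-x_l')$, where $\kappa$ is the Fejér kernel or $e^{-t^2/2}$. These satisfy the standard bounds
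$$\kappa''(0)=-1,\qquad|\kappa(t)|\le1-c\min(t^2,1),\qquad|\kappa^{(n)}(t)|\le C(1+|t|)^{-4}\quad(n\le3).$$
In the Fejér case the bounds hold for $|t|\le\ell/2$, uniformly in $N$.

Take $\chi_j(h)=x_j+h$, and let $j(x)$ index a nearest spike. Hypothesis 1 holds with $r$ and $b_0$ depending only on $d$, and hypothesis 2 is immediate. The sum of $\prod_l(1+|t_l|)^{-4}$ over a $1$-separated set outside the ball of radius $\Delta/2$ tends to $0$ as $\Delta\to\infty$, uniformly in the set. So hypothesis 3 holds for separation $\Delta\ge\Delta_d$.

**Checking (A1), (A2) and $\Theta$.** Write $\varphi_\omega(x)=g(\omega)e^{\mathrm i\omega\cdot x}$. Suppose that for every $\alpha$ there is a measure $\pi_\alpha$, of total variation at most $|\alpha|!\,Q^{|\alpha|+1}$, such that
$$(\mathrm i\omega)^\alpha g(\omega)=\int e^{\mathrm i\omega\cdot z}\,d\pi_\alpha(z)\quad\text{on the support of the law of }\omega.\tag{7}$$
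This gives the derivative bounds in (A1), and the Lipschitz bound after enlarging $Q$.

Products of Fourier transforms correspond to convolutions. So for every product $F$ in the definition of $\Theta$, we have $F\psi_{j,\beta}=\int e^{\mathrm i\omega\cdot(z+x_j)}d\pi(z)$, where $\pi$ has total variation at most $1$ and does not depend on $j$. Therefore
$$\sum_j|\mathbb EF\psi_{j,\beta}|\le\sup_z\sum_j\big|\mathbb Ee^{\mathrm i\omega\cdot(z+x_j)}\big|.\tag{8}$$
For separated spikes, the right side is bounded in terms of $d$ alone. This proves (A2) and $\Theta=O_d(1)$. It remains to verify (7).

*Model (F).* On $[-\Omega,\Omega]$, the identity function agrees with a $4\Omega$-periodic triangle wave whose Fourier coefficients have $\ell^1$ norm $\Omega$. So when $g=1$ and $\|\omega\|_\infty\le\Omega$, (7) holds with total variation at most $\Omega^{|\alpha|}$. Here $\Omega=4$.

*Model (M).* The function $g$ is $g(0)\le\sqrt e$ times the Fourier transform of the $N(0,I/(d+2))$ density. By Cauchy–Schwarz for Hermite polynomials, the $\alpha$-th derivative of this density has $L^1$ norm at most $(d+2)^{|\alpha|/2}\sqrt{\alpha!}$. This gives (7).

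*Model (G).* Condition on $\max_k\|\omega_k\|_\infty\le\Omega$, where $\Omega=C_d'\sqrt{\log(m/\rho)}$. This event has probability at least $1-\rho/2$, and the frequencies remain i.i.d. The kernel stays real. It and its first three derivatives change uniformly by $O_d(e^{-\Omega^2/4})$, which is an arbitrarily small multiple of $1/s$ for large $C_d'$. So Lemma 8 and the bound on (8) still apply. As in (F), (7) holds with $Q=O_d(\Omega)$.

Now apply Theorem 1 with $q=\infty$. To simplify the logarithm, note that $s\le R^d$ by separation, and that $m\ge2A\log(2AR/\rho)$ implies $m\ge A\log(mR/\rho)$. ∎

## 7. The lower bound: proof of Theorem 3

### Construction

Take the one-dimensional Fejér kernel with $N=(s+1)\lceil\Delta\rceil$. Put $x_j=j\ell/(s+1)$ for $0\le j\le s$. The spikes are $x_1,\dots,x_s$, and $x_0$ is where the certificate will fail.

The kernel vanishes to fourth order at the nonzero multiples of $\ell/N$ on the circle. Hence
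$$\kappa(x_i-x_j)=\mathbf 1_{i=j},\qquad\kappa'(x_i-x_j)=0.\tag{9}$$
The translates of $\sqrt\kappa$ by the $N$ multiples of $\ell/N$ sum to $1$. So $\sum_j\kappa(x-x_j)\le1$. Bernstein's inequality, applied to $\sum_j\pm\kappa(\cdot-x_j)$, then gives
$$\sum_{j=0}^s|\kappa^{(n)}(x-x_j)|\le4^n.\tag{10}$$

Let $b_j=e^{\mathrm i\pi j(j+s)/s}$. This sequence is $s$-periodic, and its periodic autocorrelation vanishes at nonzero shifts. Hence
$$\zeta(c)=s^{-1/2}\sum_{j=1}^sb_je^{2\pi\mathrm ijc/s}$$
has modulus $1$ for every $c\in\mathbb Z_s$.

Draw $c$ uniformly in $\mathbb Z_s$ and an independent uniform sign $\varsigma$. Using a further independent draw, let $\Xi=\zeta(c)$ with probability $\theta/\sqrt s$, and otherwise let $\Xi$ be a uniform sign. Put
$$V=\sqrt{1-\varsigma/2},\qquad W=\varsigma\sqrt{1+\varsigma/2},$$
$$g_0=W\Xi,\qquad g_j=Vb_je^{2\pi\mathrm ijc/s}\quad(1\le j\le s).$$
Since $VW=\varsigma\sqrt3/2$ is centred, the variables $g_0,\dots,g_s$ are orthonormal. They are bounded by $\sqrt{3/2}$.

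With probability $1/2$ each, the feature is of one of two types:
$$\text{I:}\quad\varphi(x)=\sqrt2\sum_{j=0}^s\kappa(x-x_j)\,g_j,\qquad\quad\text{II:}\quad\varphi(x)=\sqrt2\Big(e^{\mathrm i\omega x}-\sum_{j=0}^s\kappa(x-x_j)e^{\mathrm i\omega x_j}\Big),$$
where $\omega$ is a Fejér frequency.

### Proof of part 1

Let $P=\sum_j\kappa(x-x_j)\kappa(x'-x_j)$. Type I contributes $P$ to $K(x,x')$. By (9), type II contributes $\kappa(x-x')-P$. So the kernel is $\kappa(x-x')$, and (A2) and (A3) hold as in Section 6. By (10), $|\varphi^{(n)}|\le3\cdot4^n$, which gives (A1) for $Q\ge12$. Also $R=O(\ell)=O(s\Delta)$.

To bound $\Theta$, condition on the type.

On type II, (7) and (10) show that every normalized feature is the Fourier transform of a measure of total variation at most $1$. The argument for (8), together with (10), gives $\sum_j|\mathbb E[F\psi_{j,n}\mid\mathrm{II}]|\le1$.

On type I, put $\tilde g_i=g_i/\sqrt{3/2}$. By (10), every normalized feature is an absolutely convex combination of the $\tilde g_i$, and
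$$\sum_j|\mathbb E[F\psi_{j,n}\mid\mathrm I]|\le\sum_{i=0}^s|\mathbb E[F\tilde g_i\mid\mathrm I]|.$$
The term $i=0$ is at most $1$. For the other terms, condition on $\varsigma$ and on the draw that defines $\Xi$. Their sum is then at most the $\ell^1$ norm of the Fourier coefficients of $c\mapsto F$. When $\Xi$ was chosen as a sign, each $\tilde g_i$ is a multiple of a character, so this norm is at most $1$. Otherwise it is at most $\sqrt s$, by Parseval.

Type I therefore gives at most $2+\theta$. Averaging over the types yields $\Theta\le(3+\theta)/2\le2\theta$.

### Proof of part 2

Let $I_c$ be the set of type I samples in class $c$, and let $n_c=|I_c|$. Suppose $Cs\log s\le m\le s^{3/2}$. By (4) and the scalar Chernoff bound, with probability at least $1-s/m$, the matrix $\operatorname{Re}\Gamma^*\Gamma$ is invertible and every $n_c\ge m/(4s)$. We work on this event.

**A necessary condition.** This step follows [5]. Suppose that
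$$\mu_n=\sum_je^{h^n_{j1}+\mathrm ih^n_{j2}}\delta_{x_j+h^n_{j3}}$$
are solutions for $\lambda_n\to0$, with $h^n\to0$. Put $z^n=-h^n/\lambda_n$. Then
$$p_n:=(y-\Phi\mu_n)/\lambda_n=\Gamma z^n+o(|z^n|).$$
Optimality gives $|\Phi^*p_n|\le1$ and $\operatorname{Re}\Gamma_n^*p_n=\mathbf e$. Here $\Gamma_n\to\Gamma$ is built from the positions and phases of $\mu_n$. It follows that $z^n\to(\operatorname{Re}\Gamma^*\Gamma)^{-1}\mathbf e$. So $p_n$ converges to the minimum-norm solution $p^0$ of $\operatorname{Re}\Gamma^*p=\mathbf e$, and
$$|\Phi^*p^0(x_0)|\le1.\tag{11}$$

**Computing $p^0$.** The constraints are $\Phi^*p(x_j)=1$ and $\operatorname{Re}(\Phi^*p)'(x_j)=0$ for $1\le j\le s$. By (9), the first family involves only type I samples, and the second only type II samples. So $p^0$ vanishes on the type II samples.

By Fourier inversion, the first family is equivalent to
$$\sqrt{2/m}\sum_{k\in I_c}V_kp_k=\zeta(c)/\sqrt s\qquad(c\in\mathbb Z_s).$$
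The minimum-norm solution is proportional to $V_k$ on each $I_c$. Therefore
$$\Phi^*p^0(x_0)=\frac1{\sqrt s}\sum_cY_c,\qquad Y_c=\frac{\sum_{k\in I_c}V_kW_k\overline{\Xi_k}\,\zeta(c)}{\sum_{k\in I_c}V_k^2}=\frac{\sqrt3}2\cdot\frac{\sum_{k\in I_c}\varsigma_k\overline{\Xi_k}\,\zeta(c)}{n_c(1-A_c/2)},$$
where $A_c$ is the average of the $\varsigma_k$ over $I_c$.

**The bias.** Condition only on the types and the classes, with every $n_c\ge m/(4s)$. The $Y_c$ are then independent, and $\mathbb E[\overline{\Xi_k}\zeta(c)]=\theta/\sqrt s$. Since $A_c$ is symmetric with variance $1/n_c$,
$$\mathbb EY_c=\frac{\sqrt3\,\theta}{2\sqrt s}\,\mathbb E\frac{A_c}{1-A_c/2}=\frac{\sqrt3\,\theta}{2\sqrt s}\,\mathbb E\frac{A_c^2/2}{1-A_c^2/4}\ge\frac{\sqrt3\,\theta}{4\sqrt s\,n_c}.$$
Since $1-A_c/2\ge1/2$, we also have $\mathbb E|Y_c|^2\le3/n_c$.

From $\sum_cn_c\le m$ we get $\sum_c1/n_c\ge s^2/m$. Thus $s^{-1/2}\sum_cY_c$ has variance at most $12s/m$, and its mean is real and at least
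$$\frac{\sqrt3}4\cdot\frac{\theta s}m>2.$$
By Chebyshev's inequality, its modulus is at most $1$ with probability at most $12s/m$. So (11) fails with probability at least $1-13s/m$, and then no such sequence of solutions exists. ∎
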